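\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bw}{\mathbf w}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title[Branching to Levi subgroups modulo $p$]{Quotient Branching Laws for Levi Subgroups of $\GL_n(D)$ in Natural Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
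\maketitle

\begin{abstract}
Let $F$ be a non-Archimedean local field of residue characteristic $p$. Let $\pi$ be an irreducible admissible mod $p$ representation of $\GL_n(F)$, and let $\sigma$ be one of a Levi subgroup $M$. We determine $\Hom_M(\pi,\sigma)$ for all $\pi$, $M$ and $\sigma$, supersingular or not. It is the solution space of an explicit finite linear system, and for maximal $M$ its dimension counts classes of shuffles. The main tool is a walk on lattice chains, which shows that certain coinvariants of supersingular representations vanish.

The law is also proved over a division algebra $D$, apart from one family of cases. In particular we obtain it for $\GL_{n-1}(D)\times D^\times$, where multiplicity one fails whenever $D\neq F$, and we classify the representations with a linear period.
\end{abstract}

\section{Introduction}

Let $F$ be a non-Archimedean local field of residue characteristic $p$, let $D$ be a central division algebra over $F$, and put $G_n=\GL_n(D)$. For a Levi subgroup $M$ of $G_n$, the quotient branching problem asks for the spaces
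\[ \Hom_M(\pi,\sigma), \]
where $\pi$ and $\sigma$ are irreducible admissible representations of $G_n$ and $M$. With complex coefficients, the case $D=F$, $M=G_{n-1}\times G_1$ is well understood: the dimension is at most one \cite{AGRS}, and there is a criterion for non-vanishing \cite{Ch}. For other Levi subgroups the dimension is in general infinite. For coefficients of characteristic $\ell\neq p$, see \cite{SV}.

In this paper the coefficient field $k$ is algebraically closed of characteristic $p$. Here the existing literature concerns $\GL_2(F)$. Morra \cite{Mo} studies the restriction from $\GL_2(\mathbb Q_p)$ to Cartan subgroups. Chen--Wang \cite{CW} obtain homological branching laws to tori, with supersingular representations allowed when $F=\mathbb Q_p$. Wang--Yang \cite{WY} show that supersingular representations of $\GL_2(F)$ have no linear form equivariant under a maximal torus; see also \cite{Fa,LWY} for multilinear forms. Our aim is to solve the problem in every rank and for every Levi subgroup.

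We first fix the parameters. A \emph{letter} of size $m$ is an irreducible admissible representation of $G_m$ of one of two kinds. A \emph{linear} letter is a character $\eta_m=\eta\circ\Nrd$, with $\eta$ a smooth character of $F^\times$. A \emph{non-linear} letter is a supersingular representation of dimension greater than one. Two letters $\eta_m$, $\eta_{m'}$ with the same $\eta$ are \emph{linked}. A \emph{word} is a finite sequence of letters, and its size is the sum of their sizes. By \cite{He,AHHV}, the irreducible admissible representations $L(w)$ of $G_n$ are indexed by the words $w$ of size $n$. Those of $M=G_{a_1}\times\dots\times G_{a_r}$ are the
\[ L(\bw)=L(w_1)\boxtimes\dots\boxtimes L(w_r), \]
where $\bw=(w_1,\dots,w_r)$ and $w_j$ has size $a_j$ (see Section \ref{ss standard}).

Let $w=(\tau_1,\dots,\tau_s)$, with $\tau_i$ of size $m_i$. A \emph{splitting} of $w$ is an $s\times r$ matrix $x$ of non-negative integers, with row sums $m_i$ and column sums $a_j$, in which the row of each non-linear letter has only one non-zero entry. Read the non-zero entries $x_{ij}$ of the $j$-th column from the top, and record $\eta_{x_{ij}}$ if $\tau_i=\eta_{m_i}$, and $\tau_i$ if $\tau_i$ is non-linear. This gives a word of size $a_j$. The $r$ words so obtained form the \emph{type} of $x$, and $\Spl(w,\bw)$ denotes the set of splittings of type $\bw$. We say that $x$ has a \emph{crossing} at $i$ if $\tau_i$ and $\tau_{i+1}$ are linked and the rows $i$ and $i+1$ have disjoint supports.

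Let $E(w,\bw)$ be the space of functions $c:\Spl(w,\bw)\to k$ such that, whenever $x$ has a crossing at $i$,
\begin{equation}\label{eqn relations}
\sum_{x'}c(x')=0 .
\end{equation}
The sum runs over those $x'\in\Spl(w,\bw)$ which have a crossing at $i$ and agree with $x$ outside the rows $i$ and $i+1$. Our main result is:

\begin{theorem}\label{thm main}
Assume that at least one of the following holds:
\begin{enumerate}
\item[(i)] $D=F$;
\item[(ii)] at most one $a_j$ is greater than $1$;
\item[(iii)] every non-linear letter of $w$ has size at most $3$;
\item[(iv)] $L(\bw)$ is one-dimensional.
\end{enumerate}
Then
\[ \Hom_M(L(w),L(\bw))\cong E(w,\bw). \]
\end{theorem}

For $\GL_n(F)$ this is a complete answer. It shows that $L(w)|_M$ has only finitely many irreducible admissible quotients, each of finite multiplicity, in contrast with the complex theory. If none of (i)--(iv) holds, we prove only that $E(w,\bw)$ embeds in the Hom space. We leave equality open in that case (see Remark \ref{rmk remaining}).

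On the combinatorial side, the system \eqref{eqn relations} can be solved when $M$ is maximal. Let $r=2$. A crossing at $i$ is \emph{balanced} if $m_i=m_{i+1}$. Exchanging the two rows of a balanced crossing preserves the type, and we call this a \emph{flip}. Flips generate an equivalence relation on $\Spl(w,\bw)$.

\begin{theorem}\label{thm maximal}
Let $r=2$. Then $\dim E(w,\bw)$ is the number of equivalence classes in $\Spl(w,\bw)$ in which no member has an unbalanced crossing.
\end{theorem}

On the side of periods, Theorem \ref{thm maximal} gives the law for the Gan--Gross--Prasad type pair $(G_n,G_{n-1}\times G_1)$ over every $D$ (Corollary \ref{cor corank one}). It also classifies the representations with a linear period (Corollary \ref{cor linear}). Uniqueness turns out to be exceptional:

\begin{corollary}\label{cor gelfand}
Let $M$ be a proper Levi subgroup of $G_n$. Then $\dim\Hom_M(\pi,\sigma)\le 1$ for all irreducible admissible $\pi$ and $\sigma$ if and only if $D=F$ and $M$ is conjugate to $G_{n-1}\times G_1$.
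\end{corollary}

Supersingular representations are not classified, even for $\GL_2(F)$ with $F\neq\mathbb Q_p$. Theorem \ref{thm main} is possible because they are never cut by a splitting. This rests on the next result, which for $\GL_2(F)$ should be compared with \cite{WY}. Let $\pp$ be the maximal ideal of the ring of integers of $D$.

\begin{theorem}\label{thm vanishing}
Let $1\le b<n$, and assume that $D=F$ or $b=1$. Put
\[ Z_b=\{\diag(1_{n-b},t1_b): t\in 1+\pp\}. \]
Then $\pi_{Z_b}=0$ for every supersingular irreducible admissible representation $\pi$ of $G_n$.
\end{theorem}

To prove Theorem \ref{thm vanishing}, we evaluate an invariant linear form on the translates of a Hecke eigenvector and move through the Bruhat--Tits building away from the fixed points of $Z_b$. At each step we may move either the source or the target of an extreme matrix entry, and we use this choice to arrive at a wall of a prescribed type. The rank one identity used at that wall is the one behind Pa\v sk\=unas's work on restriction to a Borel subgroup \cite{Pa}. The other ingredients are the orbit decomposition of Bernstein--Zelevinsky \cite{BZ} and the results of Abe--Henniart--Vign\'eras \cite{AHV} on parabolic induction.

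\section{Preliminaries}

\subsection{Notations}
Let $d^2=[D:F]$. Let $\mathcal O$ be the ring of integers of $D$, let $\FF=\mathcal O/\pp$, and let $q=|\FF|$. The valuation is normalized by $\val(D^\times)=\ZZ$. We regard $D^n$ as a right $D$-vector space on which $G_n$ acts from the left.

All representations are smooth and over $k$, and $\pi_Z$ denotes the $Z$-coinvariants of $\pi$. Standard parabolic subgroups are block upper triangular. Induction is not normalized, and $\tau_1\times\dots\times\tau_s$ is the representation parabolically induced from $\tau_1\boxtimes\dots\boxtimes\tau_s$.

A pro-$p$ group has a non-zero fixed vector in every non-zero representation. Hence a normal pro-$p$ subgroup acts trivially on every irreducible representation, and every pro-$p$ subgroup acts trivially on a character.

\subsection{Standard modules}\label{ss standard}
For a word $w=(\tau_1,\dots,\tau_s)$, put $S(w)=\tau_1\times\dots\times\tau_s$. Suppose that $\tau_i=\eta_m$ and $\tau_{i+1}=\eta_{m'}$ are linked. Let $w^{(i)}$ be the word in which these two letters are replaced by $\eta_{m+m'}$. Then $S(w^{(i)})$ is a subspace of $S(w)$, and we define
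\[ L(w)=S(w)\Big/\sum_i S(w^{(i)}), \]
the sum being over all such $i$. Put also $S(\bw)=S(w_1)\boxtimes\dots\boxtimes S(w_r)$.

\begin{theorem}\label{thm classification}
Let $M=G_{a_1}\times\dots\times G_{a_r}$.
\begin{enumerate}
\item \cite{AHHV} The map $\bw\mapsto L(\bw)$ is a bijection onto the isomorphism classes of irreducible admissible representations of $M$.
\item \cite[Theorem 3.2 and its corollaries]{AHV} The cosocle of $S(\bw)$ is $L(\bw)$. Hence $\Hom_M(S(\bw'),L(\bw))$ is spanned by the projection if $\bw'=\bw$, and is zero otherwise.
\item \cite[Theorem 1.1]{AHV} For a standard parabolic subgroup $Q$ of $M$, the functor $\Ind_Q^M$ has a right adjoint $R_Q$. If $\sigma$ is irreducible admissible, then $R_Q\sigma$ is irreducible or zero. If $\sigma$ is a character and $Q\ne M$, then $R_Q\sigma=0$.
\end{enumerate}
\end{theorem}

These references use triples $(P,\sigma,Q)$. For a word $w$, the group $Q$ has the sizes of the letters as its block sizes. The pair $(P,\sigma)$ is obtained by replacing each $\eta_m$ by $m$ copies of $\eta_1$, and $P(\sigma)$ by merging consecutive linked letters.

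\subsection{Lattice chains}
Let $n\ge2$. A \emph{chain} is an increasing family $C=(\Lambda_j)_{j\in\ZZ}$ of $\mathcal O$-lattices in $D^n$ such that $\Lambda_j\pp=\Lambda_{j-n}$ and each $\Lambda_j/\Lambda_{j-1}$ is a line over $\FF$. The group $G_n$ acts transitively on chains. Fix a chain $C_0$. Its stabilizer $\mathcal I$ is an Iwahori subgroup, with pro-$p$ radical $\mathcal I_1$.

For $\nu\in\ZZ/n$, the \emph{$\nu$-panel} of $C$ is the set of chains $(\Lambda'_j)$ with $\Lambda'_j=\Lambda_j$ for all $j\not\equiv\nu$. Its $q+1$ elements correspond to the lines in $\Lambda_{\nu+1}/\Lambda_{\nu-1}$.

Let $K_\nu$ be the stabilizer of the $\nu$-panel of $C_0$, and let $K_\nu^+\subset\mathcal I_1$ be its pro-$p$ radical. Then $K_\nu/K_\nu^+\cong\GL_2(\FF)\times(\FF^\times)^{n-2}$, and we choose this identification so that $\mathcal I$ is upper triangular. In the first factor, put
\[ u_\nu(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\quad h_\nu(\xi)=\begin{pmatrix}\xi&0\\0&\xi^{-1}\end{pmatrix},\quad \omega_\nu=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \]
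These elements act on the $K_\nu^+$-fixed vectors of any representation. The $\nu$-panel of $gC_0$ consists of $gC_0$ and the chains $gu_\nu(\xi)\omega_\nu C_0$ for $\xi\in\FF$.

\subsection{Supersingular representations}
Let $\pi$ be a supersingular irreducible admissible representation of $G_n$, with $n\ge2$. By Ollivier--Vign\'eras \cite[Theorem 5.3]{OV}, $\pi^{\mathcal I_1}$ is a supersingular module for the pro-$p$ Iwahori--Hecke algebra. By Vign\'eras \cite[Section 6]{Vi}, and Ollivier \cite{Ol} for $D=F$, it therefore contains a character of the affine subalgebra which is a twist of neither the trivial nor the sign character. Written out, this says:

\begin{proposition}\label{prop eigenvector}
There are a non-zero $v\in\pi^{\mathcal I_1}$, on which $\mathcal I$ acts by a character $\chi$, and scalars $c_\nu\in\{0,-1\}$ such that
\begin{equation}\label{eqn hecke}
\sum_{\xi\in\FF}u_\nu(\xi)\omega_\nu v=c_\nu v\qquad(\nu\in\ZZ/n).
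\end{equation}
Call $\nu$ \emph{active} if $c_\nu=-1$ or $\chi\circ h_\nu\ne1$. Then some $\nu$ is active, and some $\nu$ has $c_\nu=0$.
\end{proposition}

For $C=gC_0$, put $v_C=gv$. This vector is well defined up to a non-zero scalar.

\begin{lemma}\label{lem panel}
Let $C$ be a chain, and let $\nu\in\ZZ/n$.
\begin{enumerate}
\item The vector $v_C$ is a linear combination of the $v_{C'}$ with $C'\neq C$ in the $\nu$-panel of $C$.
\item If $c_\nu=0$ and $C''\ne C$ lies in this panel, then $v_C$ is a linear combination of the $v_{C'}$ with $C'\neq C,C''$ in the panel.
\item If $\nu$ is active, then $v=\sum_\xi\alpha_\xi\,u_\nu(\xi)\omega_\nu v$ for scalars $\alpha_\xi$ with $\sum_\xi\alpha_\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), translate \eqref{eqn hecke} by an element carrying $C_0$ to $C''$. Part (1) follows from (2) if $c_\nu=0$, and from \eqref{eqn hecke} if $c_\nu=-1$.

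For (3), take $\alpha_\xi=-1$ if $c_\nu=-1$; the sum is $-q=0$. Now suppose that $c_\nu=0$ and $\chi\circ h_\nu\neq1$. For $\xi\neq0$ we have
\[ \omega_\nu^{-1}u_\nu(-\xi)\omega_\nu=u_\nu(\xi^{-1})\,\omega_\nu\,h_\nu(\xi)\,u_\nu(\xi^{-1}). \]
Applying $\omega_\nu^{-1}$ to \eqref{eqn hecke} therefore gives
\[ v=-\sum_{\xi\neq0}\chi(h_\nu(\xi))\,u_\nu(\xi^{-1})\omega_\nu v . \]
The coefficients sum to zero because $\chi\circ h_\nu$ is non-trivial.
\end{proof}

\subsection{Coinvariants of induced representations}
The next lemma is a form of the familiar fact that an infinite pro-$p$ group has no $k$-valued Haar measure.

\begin{lemma}\label{lem free}
Let $P$ be a parabolic subgroup and $Z$ a closed pro-$p$ subgroup of $G_n$. Let $f\in\Ind_P^{G_n}\tau$. Suppose that no point of $\operatorname{supp}f\subset P\backslash G_n$ has open stabilizer in $Z$. Then $f$ has zero image in $(\Ind_P^{G_n}\tau)_Z$.
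\end{lemma}

\begin{proof}
Let $z$ act on $P\backslash G_n$ by $y\mapsto yz^{-1}$. Choose an open subgroup $Z'$ of $Z$ fixing $f$, and let $y\in\operatorname{supp}f$. The stabilizer of $y$ in $Z'$ is a proper closed subgroup, so it lies in a proper open subgroup $Z''$ of $Z'$. The compact sets $zZ''y$, for $z\in Z'/Z''$, are pairwise disjoint. Hence $y$ has a $Z''$-stable compact open neighbourhood $\Omega$ whose translates $z\Omega$ are pairwise disjoint.

For any $Z'$-stable compact open set $Y\subset Z'\Omega$, we have
\[ 1_Yf=\sum_{z\in Z'/Z''}z\,(1_{Y\cap\Omega}f). \]
This has zero image in the coinvariants, since $p$ divides $[Z':Z'']$. Finally, $\operatorname{supp}f$ is a finite disjoint union of such sets $Y$.
\end{proof}

\section{Proof of Theorem \ref{thm vanishing}}

\subsection{Depth}
Let $C=(\Lambda_j)$ be a chain and let $0\ne X\in M_n(D)$. The \emph{depth} of $X$ at $C$ is the largest integer $\delta$ such that $X\Lambda_j\subset\Lambda_{j-\delta}$ for all $j$. An index $j$ is \emph{critical} if $X\Lambda_j\not\subset\Lambda_{j-\delta-1}$. In that case $X$ induces an isomorphism
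\[ \Lambda_j/\Lambda_{j-1}\longrightarrow\Lambda_{j-\delta}/\Lambda_{j-\delta-1}. \]
The set of critical indices is non-empty and stable under $n\ZZ$.

For $t\in D$ put $\iota(t)=\diag(0_{n-b},t1_b)$, and let $e=\iota(1)$. Write $\delta(C)$ for the depth of $e$ at $C$, and call the critical indices of $e$ the critical indices of $C$. Since $D=F$ or $b=1$, we have $\iota(t)\Lambda=e\Lambda\pp^{\val t}$ for every lattice $\Lambda$ and every $t\neq0$. Thus
\begin{equation}\label{eqn scaling}
\text{$\iota(t)$ has depth $\delta(C)+n\val t$ and the same critical indices as $e$.}
\end{equation}

\begin{lemma}\label{lem depth}
We have $\delta(C)\le0$. If $\delta(C)<0$, then $n$ does not divide $\delta(C)$.
\end{lemma}

\begin{proof}
The first assertion follows from $e^2=e$. Suppose that $\delta(C)=-nl$ with $l>0$, and take $t$ of valuation $l$. By \eqref{eqn scaling}, $\iota(t)$ has depth $0$ and acts invertibly on some $\Lambda_j/\Lambda_{j-1}$. But $\iota(t)^2=\iota(t^2)$ has depth $nl>0$, so it acts there by zero. This is a contradiction.
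\end{proof}

\subsection{Moving the source and the target}

\begin{lemma}\label{lem moves}
Let $\delta=\delta(C)<0$, let $j$ be critical for $C$, and let $C'\neq C$ be a chain.
\begin{enumerate}
\item If $\delta\not\equiv1\pmod n$ and $C'$ is in the $(j-1)$-panel of $C$, then $\delta(C')=\delta-1$ and $j-1$ is critical for $C'$.
\item If $\delta\not\equiv1\pmod n$ and $C'$ is in the $(j-\delta)$-panel of $C$, then $\delta(C')=\delta-1$ and $j$ is critical for $C'$.
\item If $\delta\equiv1\pmod n$ and $C'$ is in the $(j-1)$-panel of $C$, then $\delta(C')=\delta-2$ and $j-1$ is critical for $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C'=(\Lambda'_l)$ lie in the $\nu$-panel of $C$. For $l\equiv\nu$ we have $\Lambda'_l\subset\Lambda_{l+1}$ and $\Lambda_l\subset\Lambda'_{l+1}$. For other $l$ we have $\Lambda'_l=\Lambda_l$. Hence $e\Lambda'_l\subset\Lambda'_{l-\delta+2}$ for all $l$. Moreover $e\Lambda'_l\subset\Lambda'_{l-\delta+1}$ unless $l\equiv\nu\equiv l+1-\delta$. So $\delta(C')\ge\delta-2$ always, and $\delta(C')\ge\delta-1$ if $\delta\not\equiv1$.

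Put $i=j-\delta$. By Lemma \ref{lem depth}, $i\not\equiv j$. Every $y\in\Lambda_j\setminus\Lambda_{j-1}$ satisfies $ey\in\Lambda_i\setminus\Lambda_{i-1}$.

In (1), the lattice $\Lambda'_{j-1}$ contains such a $y$, and $\Lambda'_{i-1}=\Lambda_{i-1}$. So $e\Lambda'_{j-1}\not\subset\Lambda'_{i-1}$.

In (2), we have $\Lambda'_j=\Lambda_j$ and $\Lambda'_i\cap\Lambda_i=\Lambda_{i-1}$. So $e\Lambda'_j\not\subset\Lambda'_i$.

In (3), the lattice $\Lambda'_{j-1}$ contains such a $y$. Since $i\equiv j-1$, we also have $\Lambda'_i\cap\Lambda_i=\Lambda_{i-1}$. So $e\Lambda'_{j-1}\not\subset\Lambda'_i$.

In each case, this non-inclusion and the lower bound give the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm vanishing}}
Let $\ell$ be a $Z_b$-invariant linear form on $\pi$, and let $v$ be as in Proposition \ref{prop eigenvector}. Call a chain $C$ \emph{visible} if $\ell(v_C)\ne0$. The vectors $v_C$ span $\pi$, so it suffices to show that no chain is visible. By Lemma \ref{lem panel}(1),
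\begin{equation}\label{eqn propagate}
\text{a panel containing one visible chain contains a second one.}
\end{equation}

\medskip\noindent
{\bf Case 1:} some visible chain has $\delta(C)<0$. A \emph{corner of type $j-1$} will mean a visible chain $C$ together with a critical index $j$, such that $\delta(C)<0$ and $\delta(C)\equiv1\pmod n$. Repeated use of \eqref{eqn propagate} and Lemma \ref{lem moves}(1) produces a corner.

Let $\nu$ be active. We claim that there is a corner of type $\nu$. Start from a corner of type $j'\not\equiv\nu$. By \eqref{eqn propagate} and Lemma \ref{lem moves}(3), there is a visible chain of negative depth $\equiv-1$ for which $j'$ is critical. Since $j'\not\equiv\nu$, we can write $\nu\equiv j'-1-\kappa$ with $0\le\kappa\le n-2$. Using \eqref{eqn propagate} at each step, make $\kappa$ moves as in Lemma \ref{lem moves}(1), and then $n-2-\kappa$ moves as in Lemma \ref{lem moves}(2). The depths before these moves are congruent to $-1,\dots,-(n-2)$, so the lemma applies. We end at a visible chain of depth $\equiv1$ for which $j'-\kappa$ is critical. This proves the claim.

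Let $C=gC_0$, with critical index $j$, be a corner of type $\nu\equiv j-1$. Put $l=(1-\delta(C))/n\ge1$. By \eqref{eqn scaling}, for $t\in\pp^l$ the element $1+\iota(t)$ of $Z_b$ lies in $g\mathcal I_1g^{-1}$. Consider the map
\[ \pp^l\longrightarrow\Hom_{\FF}(\Lambda_j/\Lambda_{j-1},\Lambda_{j-1}/\Lambda_{j-2}) \]
sending $t$ to the homomorphism induced by $\iota(t)$. It is additive, and its kernel is $\pp^{l+1}$ by \eqref{eqn scaling}. The target has $q$ elements, so the map is onto.

Hence every $u_\nu(\xi)$ is the image in $K_\nu/K_\nu^+$ of an element of $g^{-1}Z_bg\cap\mathcal I_1$. By the invariance of $\ell$, the value $\ell(gu_\nu(\xi)\omega_\nu v)$ does not depend on $\xi$. Lemma \ref{lem panel}(3) now gives $\ell(gv)=0$, although $C$ is visible. So Case 1 does not occur.

\medskip\noindent
{\bf Case 2:} there are visible chains, and all of them have $\delta(C)=0$. The condition $\delta(C)=0$ means that $e$ preserves every $\Lambda_j$. Then $e$ acts on $\Lambda_j/\Lambda_{j-1}$ by some $\epsilon_j\in\{0,1\}$. Call $\epsilon:\ZZ/n\to\{0,1\}$ the \emph{pattern} of $C$. It is not constant, since neither of the non-zero idempotents $e$ and $1-e$ can have positive depth.

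Let $C$ be visible, and suppose that $\epsilon_\nu\neq\epsilon_{\nu+1}$. Then $e$ preserves exactly two lines in $\Lambda_{\nu+1}/\Lambda_{\nu-1}$. So the $\nu$-panel of $C$ contains exactly one other chain $C''$ of depth $0$, and its pattern is $\epsilon$ with $\epsilon_\nu$ and $\epsilon_{\nu+1}$ exchanged. The remaining $q-1$ chains of the panel are not visible. Therefore $C''$ is visible by \eqref{eqn propagate}, and $c_\nu\ne0$ by Lemma \ref{lem panel}(2).

It follows that the set of patterns of visible chains is stable under all the transpositions $(\nu,\nu+1)$, and hence under all permutations of $\ZZ/n$. Choose $\nu$ with $c_\nu=0$. Some visible chain then has $\epsilon_\nu\neq\epsilon_{\nu+1}$, which contradicts the previous paragraph. So Case 2 does not occur either. \qed

\begin{remark}
The proof uses only that $\pi$ is generated by a vector $v$ as in Proposition \ref{prop eigenvector}. The conclusion holds for every such $\pi$, whether or not it is irreducible or admissible.
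\end{remark}

\section{Proof of Theorem \ref{thm main}}

Put $\sigma=L(\bw)$. Let $P$ be the standard parabolic subgroup with block sizes $m_1,\dots,m_s$, so that $S(w)$ is induced from $P$.

\subsection{Restriction to closed orbits}
Let $e_1,\dots,e_r$ be the projections of $D^n$ onto the blocks of $M$. Let $Z$ be the pro-$p$ group of the elements $\sum_j t_je_j$ with $t_j\in F\cap(1+\pp)$. It is central in $M$, so it acts trivially on $\sigma$.

Identify $P\backslash G_n$ with the space of flags $V_1\subset\dots\subset V_s=D^n$ of the given dimensions. A subspace stable under $1+te_j$ for some $t\in F^\times$ is stable under $e_j$. So the flags with open stabilizer in $Z$ are exactly those stable under all the $e_j$. They form a closed set, which is a finite disjoint union of compact $M$-orbits. The orbits are indexed by the matrices
\[ x_{ij}=\dim_D e_jV_i-\dim_D e_jV_{i-1}, \]
that is, by all matrices of non-negative integers with row sums $m_i$ and column sums $a_j$.

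For such an $x$, cut $\{1,\dots,n\}$ into consecutive intervals of lengths $x_{ij}$ in two ways: first in the lexicographic order of $(j,i)$, and then in that of $(i,j)$. Let $g_x$ be the permutation matrix which maps each interval of the first kind increasingly onto the corresponding interval of the second kind. Then $Pg_x$ lies in the orbit $x$. Its stabilizer in $M$ is the standard parabolic subgroup $Q_x$ with Levi subgroup
\[ M_x=\prod_j\prod_iG_{x_{ij}}. \]
Conjugation by $g_x$ carries the unipotent radical of $Q_x$ into that of $P$. It carries $\prod_jG_{x_{ij}}$ onto a standard Levi subgroup of $G_{m_i}$. Let $\rho_x$ be the resulting restriction of $\tau_1\boxtimes\dots\boxtimes\tau_s$ to $M_x$, and put $J_x=\Ind_{Q_x}^M\rho_x$.

To remove signs later on, set
\[ \varepsilon_x=\prod_{(i,i')}\eta(-1)^{\,d\sum_{j<j'}x_{i'j}x_{ij'}}. \]
The product is over all $i<i'$ such that $\tau_i$ and $\tau_{i'}$ are linked, and $\eta$ is their common character. Define
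\[ \res_x:S(w)\to J_x,\qquad(\res_xf)(m)=\varepsilon_xf(g_xm). \]
By the usual exact sequence for a closed subset \cite[Section 1]{BZ}, the map $\bigoplus_x\res_x$ is surjective. Its kernel consists of the functions supported off these orbits. By Lemma \ref{lem free}, every $M$-map $S(w)\to\sigma$ vanishes on this kernel. Thus
\begin{equation}\label{eqn closed orbits}
\Hom_M(S(w),\sigma)=\bigoplus_x\Hom_M(J_x,\sigma).
\end{equation}

\subsection{Orbits which cut a non-linear letter}

\begin{lemma}\label{lem cut}
Assume one of {\rm(i)--(iv)}. If $x$ is not a splitting, then $\Hom_M(J_x,\sigma)=0$.
\end{lemma}

\begin{proof}
Some non-linear letter $\tau_i$ has at least two non-zero entries in its row. In particular $m_i\ge2$. By Theorem \ref{thm classification}(3),
\[ \Hom_M(J_x,\sigma)=\Hom_{M_x}(\rho_x,R_{Q_x}\sigma), \]
and $R_{Q_x}\sigma$ is irreducible or zero. We shall find a subgroup $Z'$ of $\prod_jG_{x_{ij}}\subset G_{m_i}$ which acts trivially on $R_{Q_x}\sigma$ and is conjugate in $G_{m_i}$ to a group $Z_b$ as in Theorem \ref{thm vanishing}. That theorem gives $(\tau_i)_{Z'}=0$. Hence $(\rho_x)_{Z'}=0$, and the lemma follows.

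Under (i), choose any $j$ with $x_{ij}\neq0$. Under (ii) or (iii), the row contains an entry $x_{ij}=1$, and we choose such a $j$. In these cases let $Z'$ be the group of scalar matrices $1+\pp$ in $G_{x_{ij}}$, so that $b=x_{ij}$. It is a normal pro-$p$ subgroup of $M_x$, and so it acts trivially on $R_{Q_x}\sigma$.

Under (iv), $R_{Q_x}\sigma$ has dimension at most one, and we take $Z'=Z_1$.
\end{proof}

If $x$ is a splitting of type $\bw'$, then $J_x=S(\bw')$. For $x\in\Spl(w,\bw)$, let $\varphi_x$ be the composite of $\res_x$ with the projection $S(\bw)\to\sigma$. These maps are linearly independent. Combining \eqref{eqn closed orbits}, Lemma \ref{lem cut} and Theorem \ref{thm classification}(2), we obtain:

\begin{proposition}\label{prop standard}
Under any of {\rm(i)--(iv)}, the $\varphi_x$ with $x\in\Spl(w,\bw)$ form a basis of $\Hom_M(S(w),\sigma)$.
\end{proposition}

\subsection{Passing to the irreducible quotient}
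It remains to decide when $\sum_xc(x)\varphi_x$ vanishes on every $S(w^{(i)})$. Fix $i$ such that $\tau_i$ and $\tau_{i+1}$ are linked, with common character $\eta$. For $x\in\Spl(w,\bw)$, let $\bar x$ be the splitting of $w^{(i)}$ obtained by adding the rows $i$ and $i+1$.

We have $g_x=hg_{\bar x}$, where $h$ is a permutation matrix in the merged block $G_{m_i+m_{i+1}}$ with $\sum_{j<j'}x_{i+1,j}\,x_{ij'}$ inversions. The exponents in the definition of $\varepsilon_x$ are bilinear in the rows, so $\varepsilon_x=\eta(\Nrd h)\,\varepsilon_{\bar x}$. For $f\in S(w^{(i)})$ we also have $f(hg)=\eta(\Nrd h)f(g)$. Since $\eta(\Nrd h)=\pm1$, it follows that
\[ \res_xf=\res_{\bar x}f\in J_{\bar x}\subset J_x\qquad(f\in S(w^{(i)})). \]

\medskip\noindent
{\bf Case 1:} $x$ has no crossing at $i$. Then $x_{ij}$ and $x_{i+1,j}$ are both non-zero for some $j$. They give two consecutive linked letters of $w_j$, which are merged in the type of $\bar x$. So $J_{\bar x}$ lies in the kernel of $S(\bw)\to L(\bw)$, and $\varphi_x$ vanishes on $S(w^{(i)})$.

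\medskip\noindent
{\bf Case 2:} $x$ has a crossing at $i$. Then $\bar x$ has type $\bw$ and $J_{\bar x}=J_x$. So $\varphi_x$ restricts to $\varphi_{\bar x}$.

\medskip
The maps $\varphi_y$ with $y\in\Spl(w^{(i)},\bw)$ are linearly independent. Moreover, $\bar x=\bar x'$ if and only if $x$ and $x'$ agree outside the rows $i$ and $i+1$. Therefore $\sum_xc(x)\varphi_x$ vanishes on $S(w^{(i)})$ if and only if $c$ satisfies the relations \eqref{eqn relations} at $i$.

We have shown, with no hypothesis, that $c\mapsto\sum_xc(x)\varphi_x$ embeds $E(w,\bw)$ in $\Hom_M(L(w),\sigma)$. Under (i)--(iv) it is onto, by Proposition \ref{prop standard}. \qed

\begin{remark}\label{rmk remaining}
Equality would hold in all cases if one knew the following. For $D\neq F$ and $a,b\ge2$, a supersingular representation of $G_{a+b}$ has no irreducible admissible $G_a\times G_b$-quotient. Our argument does not give this. Only the scalars from $F$ are then available, and they produce only a proper subgroup of the $u_\nu(\xi)$ in Case 1 of the proof of Theorem \ref{thm vanishing}.
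\end{remark}

\begin{example}
Let $M=G_1^n$, $w=(\eta_{m_1},\dots,\eta_{m_s})$ and $\sigma=\eta_1^{\boxtimes n}$, so that $L(w)$ is a twisted generalized Steinberg representation. The splittings are the ordered partitions of $\{1,\dots,n\}$ into sets of sizes $m_1,\dots,m_s$. The relations \eqref{eqn relations} say that $c$ is a top-dimensional cycle on a type-selected subcomplex of the Coxeter complex of $S_n$. By \cite{Bj}, $\dim\Hom_M(L(w),\sigma)$ is the number of permutations in $S_n$ with descent set $\{m_1,\,m_1+m_2,\,\dots,\,n-m_s\}$.
\end{example}

\section{Maximal Levi subgroups}

\subsection{Proof of Theorem \ref{thm maximal}}
Suppose that $x$ has a crossing at $i$. Since $r=2$, the rows $i$ and $i+1$ are $(m_i,0),(0,m_{i+1})$ or $(0,m_i),(m_{i+1},0)$. These two possibilities have the same sum exactly when $m_i=m_{i+1}$. So \eqref{eqn relations} reads $c(x)=0$ at an unbalanced crossing. At a balanced crossing it reads $c(x)+c(x')=0$, where $x'$ is the flip of $x$.

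Let $N(x)$ be the number of pairs $i<i'$ with $x_{i1}=0$ and $x_{i'2}=0$. A flip changes $N(x)$ by exactly one. Hence $c\in E(w,\bw)$ if and only if $(-1)^{N(x)}c(x)$ is constant on each equivalence class and vanishes on every class containing an unbalanced crossing. \qed

\subsection{The corank one case}
A \emph{run} in a word is a maximal sequence of consecutive equal letters.

\begin{corollary}\label{cor corank one}
Let $D$ be arbitrary. Let $w$ and $w'$ be words of sizes $n$ and $n-1$, and let $\rho$ be a letter of size one. Put
\[ \mu=\dim\Hom_{G_{n-1}\times G_1}(L(w),L(w')\boxtimes\rho). \]
\begin{enumerate}
\item If $\rho=\eta_1$ and $w'$ arises from $w$ by replacing a letter $\eta_m$, $m\ge2$, by $\eta_{m-1}$, then $\mu=1$.
\item Suppose that $w'$ arises from $w$ by deleting a letter $\rho$ from a run $R$. If $\dim\rho>1$, then $\mu$ is the length of $R$. If $\dim\rho=1$, then $\mu=0$ when a letter adjacent to $R$ is linked to $\rho$, and $\mu=1$ otherwise.
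\item In all other cases $\mu=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (ii) holds. A splitting is determined by the row $i$ which contains the non-zero entry of the second column.

If $m_i\geq2$, then $\tau_i$ is linear and we are in (1). The index $i$ is determined by $w'$, and there is no crossing.

If $m_i=1$, we are in (2). Two deletions give the same word exactly when they occur in the same run, so the splittings of the given type correspond to the positions in $R$. If $\dim\rho>1$, none of them has a crossing. If $\dim\rho=1$, they form a single class under flips. This class contains an unbalanced crossing exactly when a letter adjacent to $R$ is linked to $\rho$.

Now apply Theorems \ref{thm main} and \ref{thm maximal}.
\end{proof}

\subsection{Proof of Corollary \ref{cor gelfand}}
If $D=F$, every letter of size one is a character. So Corollary \ref{cor corank one} gives the ``if'' part.

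For the converse we use words whose letters have size one, with no two consecutive letters linked. Then (iii) holds and there are no relations. The multiplicity is therefore $|\Spl(w,\bw)|$.

Suppose that $D\ne F$. Choose a character of $\FF^\times$ which is not fixed under conjugation by $D^\times$. An irreducible representation $\rho$ of $D^\times$ containing it has dimension greater than one. Taking every letter of $w$ and $\bw$ equal to $\rho$ gives the multiplicity $n!/(a_1!\cdots a_r!)\ge2$.

Suppose that $D=F$, and let $\alpha\neq\beta$ be characters of $G_1$. If $r\ge3$, let $w$ begin with $\alpha,\beta,\alpha$, and let $w_1,w_2,w_3$ begin with $\alpha,\beta,\alpha$ respectively. If $r=2$ and $a_1,a_2\ge2$, let $w$ begin with $\alpha,\beta,\alpha,\beta$, and let both $w_1$ and $w_2$ begin with $\alpha,\beta$. In each case, complete $w$ with pairwise distinct new characters and append these, in order, to the $w_j$ so as to reach the sizes $a_j$. Then there are at least two splittings of type $\bw$. \qed

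\subsection{Linear periods}

\begin{corollary}\label{cor linear}
Let $D$ be arbitrary, let $n=a+b$ with $a,b\ge1$, and let $\eta,\eta'$ be smooth characters of $F^\times$. For every irreducible admissible representation $\pi$ of $G_n$,
\[ \dim\Hom_{G_a\times G_b}(\pi,\eta_a\boxtimes\eta'_b)\le1 . \]
Equality holds exactly in the following cases:
\begin{enumerate}
\item $\eta\ne\eta'$, and $\pi$ is $\eta_a\times\eta'_b$ or $\eta'_b\times\eta_a$;
\item $\eta=\eta'$ and $\pi=\eta_n$;
\item $\eta=\eta'$, $a=b$ and $\pi=(\eta_a\times\eta_a)/\eta_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (iv) holds. Write $\pi=L(w)$. In a splitting of the required type, each column has a single non-zero entry. So either $w=(\eta_n)$ with $\eta=\eta'$, or $w$ is $(\eta_a,\eta'_b)$ or $(\eta'_b,\eta_a)$.

In the first case, and in the second case when $\eta\ne\eta'$, there is one splitting and it has no crossing. Now let $\eta=\eta'$ in the second case. If $a\ne b$, there is one splitting, and its crossing is unbalanced. If $a=b$, there are two splittings, related by a flip. Theorems \ref{thm main} and \ref{thm maximal} give the result.
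\end{proof}

\end{document}
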